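\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assEU}{Assumption EU}
\newtheorem*{assLD}{Assumption LDCG}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[Parasite infection with a linear division rate]
{Parasite infection with a linear division rate:\\
an elementary proof of the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infected cells whose division rate is an affine function of
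their parasite load. We give a short proof of the law of large numbers of
Marguet and Smadi for this model, and of the containment and recovery results
attached to it. The main tool is a logistic inequality for the mean load per
cell. The original statement needs a correction. We show that it holds if and
only if the parasites grow no faster than healthy cells divide and the load of
a cell can reach zero. When the parasites grow faster and the noise near zero
is large, we prove a law of large numbers on the event that the infection
survives.
\end{abstract}

\maketitle

\section*{Introduction}

We study a branching Markov process in which each individual is a cell and its
trait is a quantity of parasites, called its load. The load follows a diffusion
with positive jumps and is split at random when the cell divides. Cells die at a
constant rate, and divide faster when they are more infected. The question is how
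the loads are distributed in the population at large times.

Models of this kind go back to Kimmel \cite{Kimmel} and Bansaye \cite{B08}.
Bansaye and Tran \cite{BT} took a Feller diffusion for the load. They found the
recovery criterion for a constant division rate, and observed that an increasing
rate can keep the infection at a moderate level. Marguet and Smadi \cite{MS}
allowed general diffusion coefficients, jumps and deaths. For the division rate
$\alpha x+\beta$, they state a law of large numbers \cite[Theorem 6.4]{MS}, and
deduce that the infection is contained and that, if the noise near zero is large,
the proportion of infected cells vanishes \cite[Proposition 3.1]{MS}.

Their proof constructs the time-inhomogeneous auxiliary process of \cite{M1} as
the solution to a stochastic differential equation. It then uses comparison
arguments, the absorption criteria of \cite{MS21}, an inhomogeneous Harris theorem
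and fifth moment estimates to check the hypotheses of the general law of large
numbers of \cite{M2}. In the later paper \cite{MS24}, they return to containment
and to the asymptotic distribution of the loads, using also the weighted auxiliary
process of Cloez \cite{C}. We claim no priority for statements that overlap with
\cite{MS24}, and our corrections concern the 2020 text \cite{MS} only. General
laws of large numbers are proved in \cite{AH,BBC}, where the convergence of the
mean semigroup is a hypothesis.

We work with the population itself. Uniform deaths do not increase the mean load
per cell on average, and divisions decrease it at a quadratic rate. The mean load
thus satisfies a logistic inequality. This gives containment at once, and shows
that the mean load tends to zero when the growth rate $g$ of the parasites is at
most $\beta$. Next, a cell with load $x$ has on average at most $\eps+C_\eps x$
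infected descendants one unit of time later. Summing this bound over the cells
gives the law of large numbers. The argument needs only It\^o's formula,
Gronwall's inequality and the branching property.

It covers every case in which the statement of \cite{MS} is true. That statement
fails when $g>\beta$, and we give a separate proof of a corrected version in this
regime.

Several ingredients are borrowed. An evolution equation for the proportions of
cells appears in \cite[Section 5]{BT}, and our logistic inequality comes from a
computation of the same type. The formula for the mean number of cells is in
\cite{M1,MS}, and the test function used for absorption is that of Feller's
boundary test. For $g>\beta$ we use the weighted process of \cite{C,MS24},
conditioning at an intermediate time as in \cite{AH}, and Doeblin's coupling with
a barrier in the style of Hopf's maximum principle.

Section \ref{sec:model} describes the model and Section \ref{sec:results} states
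the results. Section \ref{sec:moments} collects moment formulas, and
Section \ref{sec:proofs} contains the proofs. Sections \ref{sec:weighted} and
\ref{sec:fast} and the Appendix serve only for the corrected version when
$g>\beta$.

We write $\P_{\delta_x}$ for the law of the population issued from one cell with
load $x$, and $\P_x$ for the law of a real process started at $x$. We set $0/0=0$.
The letter $C$ denotes finite constants that depend neither on time nor on the
initial load.

\section{Definition of the population process}\label{sec:model}

\subsection{Parasites dynamics in a cell}
During the life of a cell, its load solves
\begin{equation}\label{sde}
\X_t=x+g\int_0^t\X_s\,ds+\int_0^t\sqrt{2\sigma^2(\X_s)}\,dB_s
+\int_0^t\int_0^{p(\X_{s-})}\int_{\R_+}z\,\widetilde Q(ds,dy,dz).
\end{equation}
Here $g\ge0$, $B$ is a Brownian motion, and $\widetilde Q$ is an independent
compensated Poisson measure with intensity $ds\,dy\,\pi(dz)$.

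\subsection{Cell division and cell death}
A cell with load $x$ dies at rate $q\ge0$ and divides at rate
$r(x)=\alpha x+\beta$, where $\alpha,\beta>0$. Its daughters receive $\Theta x$
and $(1-\Theta)x$ and then evolve independently. The law $\kappa$ of $\Theta$ is
carried by $(0,1)$ and symmetric about $1/2$.

Let $V_t$ be the set of living cells at time $t$, and $(\F_t)$ the filtration of
the population. For $u\in V_t$ and $s\le t$, $X^u_s$ is the load of the ancestor
of $u$ at time $s$. We put $Z_t=\sum_{u\in V_t}\delta_{X_t^u}$ and
\[
N_t=\#V_t,\qquad I_t=\#\{u\in V_t:X^u_t>0\},\qquad
S_t=\sum_{u\in V_t}X_t^u,\qquad H_t=\sum_{u\in V_t}(X_t^u)^2 .
\]

\subsection{Existence and uniqueness}
The following conditions are in force throughout. All of them are among the
hypotheses of \cite[Theorem 6.4]{MS}.

\begin{assEU}
The function $\sigma\ge0$ is locally $1/2$-H\"older on $\R_+$, the function $p$ is
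locally Lipschitz and nondecreasing, and $\sigma(0)=p(0)=0$.
\end{assEU}

\begin{assLD}
We have $\max(g,\beta)>q$, $\int(z\vee z^2)\pi(dz)<\infty$, and
$\sigma^2(x)+p(x)=O(x^2)$ as $x\to\infty$.
\end{assLD}

Equation \eqref{sde} then has a pathwise unique nonnegative strong solution up to
explosion \cite[Proposition 1]{PP}. This solution is strong Markov and is absorbed
at $0$. The population is built from it cell by cell, and
Section \ref{sec:first} shows that there is no explosion.

\section{Containment, recovery and law of large numbers}\label{sec:results}

The infection is always contained, uniformly in time.

\begin{prop}\label{prop:contain}
Let $x\ge0$ and $c(x)=x+(g+1)^2/(2\alpha)$. For all $t\ge0$ and $K>0$,
\[
\frac{\E_{\delta_x}[\#\{u\in V_t:X^u_t>K\}]}{\E_{\delta_x}[N_t]}\le\frac{c(x)}K
\qquad\text{and}\qquad
\E_{\delta_x}\left[\frac{\#\{u\in V_t:X^u_t>K\}}{N_t}\right]\le\frac{c(x)}K .
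\]
\end{prop}

By Markov's inequality, this gives both assertions of
\cite[Proposition 3.1 i)]{MS}, with a supremum over $t$ in place of the inner
limit.

For $T\ge0$ and a bounded measurable $F:\mathbb D([0,T],\R_+)\to\R$, set
\[
\Sigma_t(F)=\sum_{u\in V_{t+T}}F(X^u_{t+s},s\le T),\qquad
m(x,t)=\E_{\delta_x}[N_t],\qquad
\mu^x_t(F)=\frac{\E_{\delta_x}[\Sigma_t(F)]}{m(x,t+T)} .
\]
The law of the auxiliary process $Y^{(t)}$ of \cite{MS} is that of an ancestral
line under the normalised mean measure of the population \cite[(5.1)]{MS}. In that
notation, $\mu^x_t(F)=\E_x[F(Y^{(t+T)}_{t+s},s\le T)]$.

Let $\tau=\inf\{t\ge0:\X_t=0\}$. We consider two conditions at zero, the second of
which is the large noise condition of \cite{MS}.
\begin{itemize}
\item[\textbf{(AC)}] Zero is accessible: $\P_x(\tau<\infty)>0$ for some $x>0$.
\item[\textbf{(LN0)}] For some $a\in(0,1)$ and $\eta>0$, and all small $x>0$,
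\[
a\,\sigma^2(x)/x^2\ge g+\ln(1/x)\,(\ln\ln(1/x))^{1+\eta}.
\]
\end{itemize}

\begin{thm}\label{thm:main}
The following assertions are equivalent.
\begin{itemize}
\item[i)] For all $T\ge0$, all bounded measurable $F$ and all $x_0,x_1\ge0$,
\begin{equation}\label{lln}
\ind{N_{t+T}\ge1}\left(\frac{\Sigma_t(F)}{N_{t+T}}-\mu_t^{x_1}(F)\right)
\xrightarrow[t\to\infty]{}0\quad\text{in }L^2(\P_{\delta_{x_0}}).
\end{equation}
\item[ii)] For all $x_0\ge0$, $I_t/N_t\to0$ in $L^2(\P_{\delta_{x_0}})$.
\item[iii)] $g\le\beta$ and \textup{(AC)} holds.
\end{itemize}
Moreover, \textup{(LN0)} implies \textup{(AC)}.
\end{thm}

Assertion i) is the conclusion of \cite[Theorem 6.4]{MS}, and ii) is that of
\cite[Proposition 3.1 ii)]{MS}. We do not need the conditions $xp'(x)\ge p(x)$,
$\int z^6\pi(dz)<\infty$ and $\E|\ln\Theta|<\infty$ imposed there. We also include
the case $g=\beta$, which is set aside in \cite{MS}.

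\begin{rem}\upshape
Condition iii) is absent from \cite{MS}, so these two statements are false as
printed. For instance, $\sigma^2(x)=x$, $p=0$, $\pi=0$, $q=0$, $\Theta=1/2$,
$\alpha=\beta=1$ and $g=2$ satisfy all their hypotheses, including (LN0), but not
iii). The proof of \cite[Lemma 6.3 ii)]{MS} requires a positive lower bound on
$\P_x(Y^{(t)}_1=0)$ that is uniform in $t$. For $x>0$, this probability is zero
without (AC). It is also at most $m(x,1)m(0,t-1)/m(x,t)$, which tends to $0$ when
$g>\beta$ by \eqref{means} below.
\end{rem}

When $g>\beta$, the law of large numbers is restored by replacing survival of the
cells with survival of the infection, and excluding a healthy initial cell.

\begin{thm}\label{thm:fast}
Assume $g>\beta$ and \textup{(LN0)}, and let $x_0,x_1>0$. Then
$\P_{\delta_{x_0}}(I_t\ge1\text{ for all }t)>0$, and for all $T\ge0$ and all bounded
measurable $F$, \eqref{lln} holds with $\ind{I_{t+T}\ge1}$ in place of
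$\ind{N_{t+T}\ge1}$.
\end{thm}

Condition (LN0) cannot simply be deleted here. If $\sigma=p=0$ and $\Theta=1/2$,
all loads at time $t$ have the form $x_0e^{gt}2^{-k}$, so the initial load is never
forgotten.

\section{Moments and Many-to-One formula}\label{sec:moments}

\subsection{First moments}\label{sec:first}
We say that a process $A$ has \emph{drift} $a$ if $A_t-\int_0^ta_s\,ds$ is a local
martingale. If $A\ge0$ has drift at most $cA_t+h_t$, with $c\in\R$ and $h\ge0$,
then localisation and Fatou's lemma applied to $e^{-ct}A_t$ give
\begin{equation}\label{gronwall}
\E[A_t]\le e^{ct}A_0+\int_0^te^{c(t-s)}\E[h_s]\,ds .
\end{equation}

Put $\lambda=g-q$ and $v(x)=2\sigma^2(x)+p(x)\int z^2\pi(dz)$. Our assumptions give
$v(x)\le C(x+x^2)$. Divisions occur at total rate $\alpha S+\beta N$ and preserve
$S$. It\^o's formula therefore yields the following drifts:
\begin{equation}\label{drifts}
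\begin{aligned}
S&:\ \lambda S, & S^2&:\ 2\lambda S^2+\langle Z,v\rangle+qH,\\
N&:\ \alpha S+(\beta-q)N,\qquad &
N^2&:\ 2(\beta-q)N^2+\alpha S(2N+1)+(\beta+q)N .
\end{aligned}
\end{equation}
Since $H\le S^2$, $N\le N^2$ and $S\le SN$, the drift of $N^2+S^2$ is at most
$C(N^2+S^2)$. Hence $N$ and $S$ are bounded in $L^2$, uniformly over stopping times
bounded by a given $t$. This excludes explosion and allows us to take expectations
in the equations for $S$ and $N$. We obtain
\begin{equation}\label{means}
\E_{\delta_x}[S_t]=xe^{\lambda t},\qquad
m(x,t)=e^{(\beta-q)t}\Big(1+\alpha x\int_0^te^{(g-\beta)s}ds\Big).
\end{equation}

\subsection{The case $g>\beta$}
In this case $\lambda>0$.

\begin{lemma}\label{lem:moments}
If $g>\beta$, then for all $x,t\ge0$,
\begin{align*}
\E_{\delta_x}[N_t]&\le C(1+x)e^{\lambda t}, &
\E_{\delta_x}[H_t]&\le C(x+x^2)e^{\lambda t},\\
\E_{\delta_x}[S_t^2]&\le C(x+x^2)e^{2\lambda t}, &
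\E_{\delta_x}[N_t^2]&\le C(1+x^2)e^{2\lambda t}.
\end{align*}
In particular, the martingale $W_t=e^{-\lambda t}S_t$ converges almost surely and
in $L^2$ to a limit $W$, with $\E_{\delta_x}[W]=x$ and
$\E_{\delta_x}[W^2]\le C(x+x^2)$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{means}. A cell with load $y$ contributes
\[
(2g-q)y^2+v(y)-2\E[\Theta(1-\Theta)](\alpha y+\beta)y^2\le Cy
\]
to the drift of $H$, so this drift is at most $CS$. By \eqref{drifts}, the drift of
$S^2$ is at most $2\lambda S^2+C(S+H)$. Since
$\alpha S(2N+1)\le3\alpha SN\le(g-\beta)N^2+CS^2$, the drift of $N^2$ is at most
$(2\lambda-(g-\beta))N^2+C(S^2+N)$. Apply \eqref{gronwall} to $H$, $S^2$ and $N^2$
in turn.
\end{proof}

\subsection{The load-weighted line}\label{sec:weighted}
Let $\chi$ be the load along the line of first daughters, deaths being ignored, and
let $n_t$ count its divisions up to time $t$. As $\kappa$ is symmetric, the $2^n$
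cells of generation $n$ play the same role, so that
$\E_{\delta_x}\langle Z_t,f\rangle=e^{-qt}\E_x[2^{n_t}f(\chi_t)]$ for $f\ge0$.
By \eqref{means}, for $x>0$ the multiplicative functional
$e^{-gt}2^{n_t}\chi_t/\chi_0$ has mean one. Used as a density, it turns $\chi$ into
a strong Markov process $\xi$, c\`adl\`ag in $(0,\infty)$, such that for bounded
measurable $f$,
\begin{equation}\label{mto}
\E_{\delta_x}\Big[\sum_{u\in V_t}X^u_tf(X^u_t)\Big]=xe^{\lambda t}\,\E_x[f(\xi_t)].
\end{equation}
It\^o's formula applied to the sum on the left gives the generator of $\xi$ on
$C^2_c(0,\infty)$:
\begin{equation}\label{gen}
\begin{aligned}
\mathcal Af(x)={}&\Big(gx+\frac{2\sigma^2(x)}x-p(x)\int z\,\pi(dz)\Big)f'(x)
+\sigma^2(x)f''(x)\\
&+p(x)\int\big(f(x+z)-f(x)\big)\Big(1+\frac zx\Big)\pi(dz)
+r(x)\int\big(f(\theta x)-f(x)\big)2\theta\,\kappa(d\theta).
\end{aligned}
\end{equation}
The next lemma is proved in the Appendix.

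\begin{lemma}\label{lem:coupling}
Assume that $g>\beta$ and that $\sigma>0$ on some interval $(0,\delta]$. Then
$\E_x[f(\xi_t)]-\E_y[f(\xi_t)]\to0$ as $t\to\infty$, for all $x,y>0$ and all bounded
measurable $f$.
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:contain}}
We first record a fact about the case $g\le\beta$. There $\beta>q$, and each jump
of $N$ is upward with conditional probability at least $\beta/(\beta+q)>1/2$.
Jumps occur at rate at least $\beta$ while $N\ge1$. Comparison with a biased random
walk shows that
\begin{equation}\label{survival}
\text{if $g\le\beta$, survival has positive probability, and $N_t\to\infty$ a.s.\ on
survival.}
\end{equation}

\begin{lemma}\label{lem:logistic}
Let $R_t=S_t/N_t$ and $\bar R_t=\E_{\delta_x}[S_t]/\E_{\delta_x}[N_t]$. Then
$\E_{\delta_x}[R_t]$ and $\bar R_t$ are at most $c(x)$. If $g\le\beta$, both tend to
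$0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{means}, $\bar R'=(g-\beta)\bar R-\alpha\bar R^2$ and $\bar R_0=x$. This
proves the claims on $\bar R$.

Between divisions and deaths, $R$ has drift $gR$. Divisions occur at rate
$N(\alpha R+\beta)$ and change $R$ by $-R/(N+1)$. If $N\ge2$, deaths contribute
\[
q\sum_{u}\Big(\frac{S-X^u}{N-1}-\frac SN\Big)=0
\]
to the drift, and if $N=1$ they contribute $-qR\le0$. For every $\eps>0$, the drift
of $R$ is therefore at most
\[
\Big(g-\beta+\frac\beta{N+1}\Big)R-\frac\alpha2R^2
\le-\eps R+\frac{\ind{N\ge1}}{2\alpha}\Big(g-\beta+\frac\beta{N+1}+\eps\Big)_+^2 .
\]
With $\eps=1$, \eqref{gronwall} gives $\E_{\delta_x}[R_t]\le c(x)$. If $g\le\beta$,
the expectation of the last term has upper limit at most $\eps^2/(2\alpha)$, by
\eqref{survival}. Then \eqref{gronwall} gives
$\limsup_t\E_{\delta_x}[R_t]\le\eps/(2\alpha)$, and $\eps$ is arbitrary.
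\end{proof}

Proposition \ref{prop:contain} follows, because
$\#\{u\in V_t:X^u_t>K\}\le S_t/K$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
We need two facts about a single cell with a small load.

\begin{lemma}\label{lem:abs}
Condition \textup{(LN0)} implies \textup{(AC)}. Under \textup{(AC)}, $\tau\to0$ in
$\P_y$-probability as $y\downarrow0$.
\end{lemma}

\begin{proof}
Let $\tau_y=\inf\{t:\X_t\le y\}$. Since $p(0)=0$, the process cannot jump at a time
when its left limit is $0$. Hence $\tau_y\uparrow\tau$ as $y\downarrow0$.

Under (LN0), $y/\sigma^2(y)$ is integrable at $0$. Choose $\delta>0$ such that
$\sigma>0$ on $(0,2\delta]$ and $g\int_0^{2\delta}y\,\sigma^{-2}(y)dy\le1/2$, and put
$\varphi(x)=\int_0^{2\delta}(x\wedge y)\sigma^{-2}(y)dy$. On $(0,\delta]$ we have
$\sigma^2\varphi''=-1$ and $gx\varphi'(x)\le1/2$. The compensated jumps contribute a
nonpositive drift because $\varphi$ is concave. So $\varphi(\X)$ has drift at most
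$-1/2$ up to time $\tau_y\wedge\tau^+$, where $\tau^+=\inf\{t:\X_t\ge\delta\}$.
Letting $y\downarrow0$, we get $\E_x[\tau\wedge\tau^+]\le2\varphi(x)$ for
$x<\delta$. As $e^{-gt}\X_t$ is a nonnegative local martingale,
\[
\P_x(\tau>1)\le\E_x[\tau\wedge\tau^+]+\P_x(\tau^+\le1)\le2\varphi(x)+e^gx/\delta .
\]
This is less than $1$ for small $x$, so (AC) holds.

Now take $x$ as in (AC). Since $\X$ has no negative jumps, the strong Markov
property gives $\E_y[e^{-\tau}]=\E_x[e^{-\tau}]/\E_x[e^{-\tau_y}]$ for $0<y<x$. The
ratio tends to $1$ as $y\downarrow0$.
\end{proof}

Fix $T\ge0$ and let $J_t=\#\{u\in V_{t+T}:X^u_t>0\}$.

\begin{lemma}\label{lem:cell}
Under \textup{(AC)}, for each $\eps>0$ there is $C_\eps<\infty$ such that
$\E_{\delta_x}[J_1]\le\eps+C_\eps x$ for all $x\ge0$.
\end{lemma}

\begin{proof}
We have $J_1\le N_{1+T}$. Moreover $J_1=0$ if the load of the initial cell reaches
$0$ by time $1$, before that cell divides or dies. Thus
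\[
\E_{\delta_x}[J_1]\le m(x,1+T)
-\E_x\Big[\ind{\tau\le1}\,e^{-\int_0^\tau(\alpha\X_s+\beta+q)ds}\,m(0,1+T-\tau)\Big].
\]
As $x\downarrow0$, $\tau\to0$ in probability by Lemma \ref{lem:abs}, and
$\E_x\int_0^1\X_sds\le e^gx\to0$. Both terms on the right then tend to $m(0,1+T)$.
So $\E_{\delta_x}[J_1]\le\eps$ on a neighbourhood of $0$. Outside this
neighbourhood, $m(x,1+T)\le C_\eps x$ by \eqref{means}.
\end{proof}

\begin{proof}[Proof of iii)$\Rightarrow$i)]
We may assume that $|F|\le1$ and that $F$ vanishes on the zero path. Since $0$ is
absorbing, $|\Sigma_t(F)|\le J_t$. By the branching property and
Lemma \ref{lem:cell},
\[
\E[J_{t+1}\mid\F_t]\le\eps N_t+C_\eps S_t .
\]
As $\eps$ is arbitrary, Lemma \ref{lem:logistic} shows that, for any initial load,
\begin{equation}\label{J}
\E[J_{t+1}]/\E[N_t]\to0\qquad\text{and}\qquad\E[J_{t+1}/N_t]\to0 .
\end{equation}

It remains to change the denominators. The line of first daughters of a cell
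survives for a time $1+T$ with probability $c=e^{-q(1+T)}$. Given $\F_t$, we thus
have $N_{t+1+T}\ge G$, where $G$ is binomial with parameters $N_t$ and $c$.
Therefore
\[
\E[N_{t+1+T}]\ge c\,\E[N_t],\qquad
\E\Big[\frac{N_t\ind{N_{t+1+T}\ge1}}{N_{t+1+T}}\Big]
\le\E\Big[\frac{2N_t}{G+1}\Big]\le\frac2c .
\]
With \eqref{J}, the first inequality gives $\mu^{x_1}_{t+1}(F)\to0$. The second
shows that $J_{t+1}/N_{t+1+T}$ is the product of $J_{t+1}/N_t$ and a tight factor.
It tends to $0$ in probability, hence in $L^2$ since it is at most $1$. Both terms
in \eqref{lln} thus tend to $0$.
\end{proof}

\begin{proof}[Proof of i)$\Rightarrow$ii)$\Rightarrow$iii)]
For the first implication, take $T=0$, $F(x)=\ind{x>0}$ and $x_1=0$.

For the second, let $x_0>0$, and suppose first that $g>\beta$. The Cauchy--Schwarz
inequality gives $S_t^2\le I_tH_t=(I_t/N_t)N_tH_t$. Taking cube roots and using
H\"older's inequality, we get
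\[
\E\big[W_t^{2/3}\big]^3\le\E[I_t/N_t]\;\E[e^{-\lambda t}N_t]\;\E[e^{-\lambda t}H_t].
\]
By Lemma \ref{lem:moments}, the left side has a positive limit and the last two
factors are bounded. So ii) fails. Suppose next that $g\le\beta$ and that (AC)
fails. Then $I_t=N_t$ almost surely, since $0<\Theta<1$, and ii) fails by
\eqref{survival}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fast}}\label{sec:fast}
Condition (LN0) allows us to use Lemmas \ref{lem:coupling} and \ref{lem:cell}. Let
$|F|\le1$, and set
\[
a_t(x)=e^{-\lambda t}\E_{\delta_x}[\Sigma_t(F)],\qquad b_t=b_t(F)=a_t(x_1)/x_1 .
\]
By Lemma \ref{lem:moments}, $|a_t(x)|\le C(1+x)$. In particular $b_t$ is bounded.

\smallskip
\noindent\emph{Step 1: $a_t(x)-xb_t\to0$ for every $x\ge0$.}
For constant $F$, this follows from \eqref{means}. By linearity we may then assume
that $F$ vanishes on the zero path, which makes the case $x=0$ trivial. By
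Lemma \ref{lem:cell}, $h(y)=\E_{\delta_y}[\Sigma_1(F)]$ satisfies
$|h(y)|\le\eps+C_\eps y$. Truncating $h(y)/y$ at $\pm C_\eps$ gives a bounded
function $f$ with $|h(y)-yf(y)|\le\eps$. Since
$\E_{\delta_x}[\Sigma_{t+1}(F)]=\E_{\delta_x}\langle Z_t,h\rangle$, formula
\eqref{mto} yields
\[
\big|e^\lambda a_{t+1}(x)-x\,\E_x[f(\xi_t)]\big|
\le\eps e^{-\lambda t}m(x,t)\le C\eps(1+x).
\]
Use this at $x$ and at $x_1$, apply Lemma \ref{lem:coupling}, and let $\eps\to0$.

\smallskip
\noindent\emph{Step 2: convergence on $\{W>0\}$.}
Fix an integer $n$. Given $\F_n$, $\Sigma_{n+t}(F)$ is a sum of independent terms
indexed by $u\in V_n$. The term of $u$ has mean $e^{\lambda t}a_t(X^u_n)$, and
variance at most $C(1+(X^u_n)^2)e^{2\lambda t}$ by Lemma \ref{lem:moments}. Hence,
for all $t$,
\[
\E_{\delta_{x_0}}\Big[\big(e^{-\lambda(n+t)}\Sigma_{n+t}(F)
-e^{-\lambda n}\langle Z_n,a_t\rangle\big)^2\Big]
\le Ce^{-2\lambda n}\,\E_{\delta_{x_0}}[N_n+H_n]\le C(1+x_0^2)e^{-\lambda n}.
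\]
By Step 1 and dominated convergence,
$e^{-\lambda n}\langle Z_n,a_t\rangle-W_nb_t\to0$ in $L^1$ as $t\to\infty$, for any
initial load. Taking expectations under $\P_{\delta_{x_1}}$ shows that
$b_{n+t}-b_t\to0$. Letting $t\to\infty$ and then $n\to\infty$, we conclude that
\[
e^{-\lambda t}\Sigma_t(F)-W\,b_t(F)\to0\quad\text{in }L^1(\P_{\delta_{x_0}}).
\]
This also applies to $F=1$, for which $\Sigma_t(1)=N_{t+T}$ and
$b_t(1)\to\alpha e^{\lambda T}/(g-\beta)>0$. As $\mu^{x_1}_t(F)=b_t(F)/b_t(1)$, the
difference $\Sigma_t(F)/N_{t+T}-\mu_t^{x_1}(F)$ tends to $0$ in probability on
$\{W>0\}$. This event has positive probability because $\E_{\delta_{x_0}}[W]=x_0$.

\smallskip
\noindent\emph{Step 3: $\ind{I_t\ge1}\to\ind{W>0}$ almost surely.}
We must show that the infection dies out on $\{W=0\}$. By the branching property
and Lemma \ref{lem:moments}, given $\F_n$ the variable $e^{\lambda n}W$ has mean
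$S_n$ and second moment at most $C(S_n+S_n^2)$. The Cauchy--Schwarz inequality
gives
\[
\P(W>0\mid\F_n)\ge\frac{S_n}{C(1+S_n)} .
\]
By L\'evy's zero-one law, $S_n\to0$ almost surely on $\{W=0\}$.
Lemma \ref{lem:cell} with $T=0$ provides $s_0>0$ such that
$\E[I_{n+1}\mid\F_n]\le I_n/2$ on $\{S_n\le s_0\}$. By iteration,
\[
\P(I_{n+k}\ge1\text{ and }S_i\le s_0\text{ for all integers }i\ge n)
\le2^{-k}\,\E[I_n].
\]
So $I_t$ is eventually $0$, almost surely on $\{S_n\to0\}$.

The difference in Step 2 is bounded by $2$, so Steps 2 and 3 give the convergence
in $L^2$.\qed

\appendix
\section{Proof of Lemma \ref{lem:coupling}}

Let $\xi,\xi'$ be independent processes with generator \eqref{gen}, started from
two points of $(0,\infty)$. Put $\rho_j=\inf\{t:|\xi_t-\xi'_t|\le1/j\}$ and
$\rho=\lim_j\rho_j$. The compensators of their jumps are continuous in time, so the
pair is quasi-left-continuous and $\xi_\rho=\xi'_\rho$ on $\{\rho<\infty\}$. By the
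strong Markov property,
$|\E f(\xi_t)-\E f(\xi'_t)|\le2\|f\|_\infty\P(\rho>t)$. It suffices to prove that
$\rho<\infty$ almost surely.

Choose $\theta_0\in[1/2,1)$ with $\kappa([1/2,\theta_0])>0$, and define
\[
w(x,y)=x+y+\frac{\gamma}{x\wedge y},\qquad\gamma=\frac{(1-\theta_0)\delta^2}4,
\qquad w_t=w(\xi_t,\xi_t').
\]
Formula \eqref{mto} extends to nonnegative $f$ and gives
$\E_x[\xi_t+1/\xi_t]\le e^{-\lambda t}\E_{\delta_x}[H_t+N_t]/x$. Hence
$M=\sup_t\E[w_t]$ is finite, by Lemma \ref{lem:moments}.

Fix $n\ge2$, and let $D=n-w$ and $\Phi=(D_+)^k$, where the integer $k\ge3$ will be
chosen below. Write $\mathcal L=\mathcal A_x+\mathcal A_y$ for the generator of the
pair. We claim that for $k$ large,
\begin{equation}\label{barrier}
\mathcal L\Phi\ge\ind{w\le n-1}\qquad\text{off the diagonal.}
\end{equation}
Where $D\le0$, the function $\Phi$ and its first two derivatives vanish, so
$\mathcal L\Phi\ge0$. Consider a point where $D>0$, with $x<y$ by symmetry. Both
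coordinates lie in $[\gamma/n,n]$. Let $\nu$ be the jump kernel of the pair at this
point, and $\Delta$ the corresponding increment of $D$. Then
\begin{align*}
\mathcal L\Phi={}&kD^{k-1}\mathcal LD
+k(k-1)D^{k-2}\big(\sigma^2(x)(\partial_xw)^2+\sigma^2(y)\big)\\
&+\int\big((D+\Delta)_+^k-D^k-kD^{k-1}\Delta\big)\,d\nu .
\end{align*}
In what follows, $C_n$ and $c_n$ are positive constants independent of $k$ and of
the point. An upward jump of size $z$ has $|\Delta|\le C_nz$, and a division with
fraction $\theta$ has $|\Delta|\le C_n/\theta$. So $|\mathcal LD|\le C_n$, by
\eqref{gen}. The integrand above is nonnegative by convexity, and it is at least
$\binom k2D^{k-2}\Delta^2$ when $\Delta\ge0$. There are now two cases.
\begin{itemize}
\item If $y\le\delta$, then $\sigma^2(y)\ge\min_{[\gamma/n,\delta]}\sigma^2>0$.
\item If $y>\delta$, the jumps $y\to\theta y$ with $\theta\in[1/2,\theta_0]$ have
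rate at least $\beta\kappa([1/2,\theta_0])$, and each of them has
$\Delta\ge(1-\theta_0)\delta-2\gamma/\delta=(1-\theta_0)\delta/2$.
\end{itemize}
In both cases $\mathcal L\Phi\ge kD^{k-2}\big(c_n(k-1)-nC_n\big)$. This is at least
$D^{k-2}$ for $k$ large, which proves \eqref{barrier}.

The function $\Phi$ is $C^2$ off the diagonal and takes values in $[0,n^k]$. Apply
It\^o's formula up to $\rho_j$ and let $j\to\infty$. By \eqref{barrier},
$\int_0^\infty\P(\rho>s,\,w_s\le n-1)\,ds\le n^k$. Consequently, for every $t>0$,
\[
\P(\rho=\infty)\le\frac1t\int_0^t\big(\P(\rho>s,\,w_s\le n-1)+\P(w_s>n-1)\big)ds
\le\frac{n^k}t+\frac M{n-1}.
\]
Let $t\to\infty$, then $n\to\infty$.\qed

\begin{thebibliography}{99}

\bibitem{AH} S. Asmussen and H. Hering.
Strong limit theorems for general supercritical branching processes with
applications to branching diffusions.
\emph{Z. Wahrsch. Verw. Gebiete} 36, 1976.

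\bibitem{B08} V. Bansaye.
Proliferating parasites in dividing cells: Kimmel's branching model revisited.
\emph{Ann. Appl. Probab.} 18, 2008.

\bibitem{BBC} V. Bansaye, T. Berah and B. Cloez.
Strong law of large numbers and $L\log L$ condition for supercritical branching
processes. arXiv:2503.03324, 2025.

\bibitem{BT} V. Bansaye and V. C. Tran.
Branching Feller diffusion for cell division with parasite infection.
\emph{ALEA} 8, 2011. arXiv:1004.0873.

\bibitem{C} B. Cloez.
Limit theorems for some branching measure-valued processes.
\emph{Adv. in Appl. Probab.} 49, 2017.

\bibitem{Kimmel} M. Kimmel.
Quasistationarity in a branching model of division-within-division.
In \emph{Classical and Modern Branching Processes}, Springer, 1997.

\bibitem{M1} A. Marguet.
Uniform sampling in a structured branching population.
\emph{Bernoulli} 25, 2019.

\bibitem{M2} A. Marguet.
A law of large numbers for branching Markov processes by the ergodicity of
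ancestral lineages. \emph{ESAIM Probab. Stat.} 23, 2019.

\bibitem{MS} A. Marguet and C. Smadi.
Parasite infection in a cell population with deaths. arXiv:2010.16070, 2020.

\bibitem{MS21} A. Marguet and C. Smadi.
Long time behaviour of continuous-state nonlinear branching processes with
catastrophes. \emph{Electron. J. Probab.} 26, 2021.

\bibitem{MS24} A. Marguet and C. Smadi.
Spread of parasites affecting death and division rates in a cell population.
\emph{Stochastic Process. Appl.} 168, 2024. arXiv:2211.08265.

\bibitem{PP} S. Palau and J. C. Pardo.
Branching processes in a L\'evy random environment.
\emph{Acta Appl. Math.} 153, 2018.

\end{thebibliography}

\end{document}
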